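\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,cmll}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\dD}{\mathbb{D}}
\newcommand{\F}{\mathfrak{F}}\newcommand{\Fhat}{\widehat{\mathfrak{F}}}
\newcommand{\Shat}{\widehat{\cS}}
\newcommand{\D}{^{\bullet}}
\newcommand{\lnl}{\textsc{lnl}}
\newcommand{\base}[1]{\textnormal{\textsc{#1}}}
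\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\foc}{\mathsf{F}}\newcommand{\uoc}{\mathsf{U}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\hole}{\square}
\DeclareMathOperator{\Hom}{Hom}

\title{Envelopes and conservativity for doctrines of linear logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shulman showed that every sketch for an LNL doctrine has a free completion, and that every map of doctrines induces an adjunction between their algebras.
We determine when these free constructions are conservative.
A sketch embeds fully faithfully in its completion exactly when it is realized, and a doctrine map embeds every algebra fully faithfully exactly when the cones of its domain are extremal for its underlying functor.
In particular, adding connectives to a doctrine is always conservative, even in the presence of exponentials.
The proofs use an envelope construction for arbitrary functors of LNL polycategories.
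We also classify the fragments of intuitionistic linear logic over whose models classical linear logic is conservative: they are those having either no linear zero or none of $\multimap,\with,\top$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To reason about a category using a logic with more connectives than the category possesses, one first adjoins the missing connectives freely.
This is legitimate if the universal functor into the enlarged category is fully faithful, so that the new connectives neither create nor identify morphisms between the old objects.
This property is \emph{conservativity} at the level of proofs, and it is stronger than conservativity for provability.

A general supply of such free constructions comes from the \emph{\lnl{} doctrines} of Shulman~\cite{Shu23}.
A doctrine $\dD$ consists of a base $|\dD|$, which prescribes the judgments, and a family of cones in it, which prescribes the connectives.
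Among the algebras for doctrines are monoidal, closed, and $\ast$-autonomous categories, \lnl{} adjunctions, categories with storage modalities, models of call-by-push-value, and skew monoidal categories.
It is proved in~\cite{Shu23} that each $\dD$-sketch $\cS$ generates a free $\dD$-category $\Shat$, and consequently that each doctrine map $\F:\dD_1\to\dD_2$ induces a pseudo 2-adjunction $\Fhat_*\dashv\Fhat^*$.
Those theorems do not say whether the free constructions are conservative.

Conservativity is known for a number of individual doctrines.
The standard method is the gluing argument of Lafont~\cite{Laf88}; see~\cite{FDB06} for sums and~\cite{SHN26} for a recent mechanized account.
There are also results for linearly distributive categories~\cite{BCST96} and effect calculi~\cite{EMS14}.
Cut-free calculi exist for free bifibrations of categories~\cite{CSZ25} and for other fibrational frameworks~\cite{LSR17,Mer26}, but there the generators carry no universal properties that have to be preserved.

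The result closest to ours is in~\cite{Shu21}.
It shows that closed symmetric monoidal categories, and models of other fragments of multiplicative-additive linear logic, embed fully faithfully in the $\ast$-autonomous categories they generate, preserving chosen nonempty limits and colimits.
It does not treat exponentials, and it leaves open the comparison of intuitionistic with classical linear logic in the presence of $\top$.

We will prove the following, for all small doctrines and sketches.
\begin{itemize}
\item The map $\cS\to\Shat$ is fully faithful if and only if $\cS$ is \emph{realized}, meaning that its marked cones already have their universal properties (Theorem~\ref{thm:sketch}).
\item The canonical functor $\cP\to\Fhat_*\cP$ is fully faithful for every $\dD_1$-category $\cP$ if and only if each cone of $\dD_1$ is extremal for $|\F|:|\dD_1|\to|\dD_2|$ (Theorem~\ref{thm:main}).
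This condition ignores the new connectives of $\dD_2$, and in examples it amounts to counting inputs and outputs.
If it holds and $|\F|$ is faithful, the units of the adjunction are fully faithful.
\item For a set $\Sigma$ of the usual intuitionistic connectives, the units of the adjunction with classical linear logic are all fully faithful if and only if $\Sigma$ has no linear zero or contains none of $\multimap,\with,\top$ (Theorem~\ref{thm:classical}).
\end{itemize}
The third result settles the case of $\top$ positively, with or without exponentials.
It also differs from the answer for provability in the pure calculus, where by Schellinx~\cite{Sch91} the only obstruction is the combination of $\zero$ with $\multimap$.
For morphisms in models, the combinations of $\zero$ with $\top$ and of $\zero$ with $\with$ are obstructions too.

Our tool is an \emph{envelope}, which factors any functor $\cP\to\cQ$ of \lnl{} polycategories as a full embedding followed by a functor with extremal lifts of all cones.
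Several of its ingredients are borrowed.
Hyland~\cite{Hyl02} embedded a polycategory in a Chu construction on its modules.
In~\cite{Shu21} this embedding was made to preserve chosen structure, using a sheaf condition in the style of~\cite{FK72} and the polycategorical Chu construction of~\cite{Shu20}.
Melli\`es and Zeilberger~\cite{MZ18} studied dual pairs of presheaves relative to a functor of ordinary categories.

What we add is the treatment of nonlinear objects, arbitrary cones, and an arbitrary base $\cQ$.
The freedom in the base is useful even for doctrines whose own base is trivial, because we can take $\cQ$ to be $\Shat$ itself.
One envelope then does the work of both the Yoneda embedding and the double gluing construction~\cite{HS03} in the argument of~\cite{Shu21}.

\section{Polycategories, modules, and cones}

We use the entries-only description of \lnl{} polycategories from~\cite[\S4]{Shu23}.
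Objects are either linear or nonlinear.
A \textbf{signed object} $K$ is an object with a sign, $R^+$ or $R^-$, and $K\D$ has the opposite sign.
We call $K$ \textbf{passive} if it is negative and nonlinear, and \textbf{active} otherwise.
A finite list of signed objects is \textbf{admissible} if, whenever one entry is positive and nonlinear, all the others are passive.
A \textbf{structural map} $\sigma:(K_1,\dots,K_m)\to(K_{\sigma1},\dots,K_{\sigma n})$ is a function on indices under which each active position has exactly one preimage.

An \textbf{\lnl{} polycategory} $\cP$ has a set $\cP(\Phi)$ for each admissible list $\Phi$; we take $\cP(\Phi)$ to be empty for other lists.
It has contravariant actions $f\mapsto\sigma f$ by structural maps, identities in $\cP(R^-,R^+)$, and composites $g\circ f\in\cP(\Phi,\Psi)$ for $f\in\cP(\Phi,K)$ and $g\in\cP(K\D,\Psi)$.
We suppress permutations of lists throughout.
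Thus $g\circ f=f\circ g$, and the other axioms read as follows.
\begin{enumerate}
\item[(P1)] The actions are functorial, and $f\circ1=f$.
\item[(P2)] $(g\circ f)\circ h=(g\circ h)\circ f$ when $f$ and $h$ are composed along different entries of $g$. We write this as $g\circ(f,h)$.
\item[(P3)] $(\sigma g)\circ f=\sigma'(g\circ(f,\dots,f))$, with one copy of $f$ for each preimage of the entry composed along, and $\sigma'$ the induced structural map.
\end{enumerate}
A functor is \textbf{fully faithful} if it is bijective on every hom-set $\cP(\Phi)$.
All our polycategories are small, except for the envelope in Section~\ref{sec:env}.

\begin{defi}
A \textbf{$\cP$-module} $M$ has a set $M(\Phi)$ for every list $\Phi$ of signed objects, admissible or not, together with actions by structural maps and composites $x\circ f\in M(\Phi,\Psi)$ for $f\in\cP(\Phi,K)$ and $x\in M(K\D,\Psi)$.
We require each instance of (P1)--(P3) in which one morphism is replaced by an element of $M$ that occurs exactly once on each side.
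We call $\Phi$ the \textbf{context} of $x\in M(\Phi)$.
\end{defi}

Modules are many-sorted algebras with only unary operations, so they form a presheaf category.
The hom-sets of $\cP$ form a module, and each module $M$ has \textbf{shifts} $M[\Psi]$ given by $M[\Psi](\Phi)=M(\Phi,\Psi)$.
By the axioms, a composition or structural action performed within $\Psi$ is a module map between shifts.

\begin{defi}
Let $\cA$ be an \lnl{} polycategory, $W$ an $\cA$-module, and $G:\cA\to\cP$ a functor.
Write $\Phi_w$ for the context of an element $w$ of $W$.
A family $(x_w)$ indexed by these elements is \textbf{compatible} if $x_{\sigma w}=\sigma x_w$ and $x_{w\circ t}=x_w\circ Gt$ for all structural maps $\sigma$ and morphisms $t$ of $\cA$.
A \textbf{cone} in $\cP$ with \textbf{reduct} $G$ consists of a signed object $K$, its \textbf{vertex}, and a compatible family of \textbf{projections} $p_w\in\cP(G\Phi_w,K)$.

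Given $\pi:\cP\to\cQ$, the cone is \textbf{$\pi$-extremal} if for every list $\Psi$ and every $\ell\in\cQ(\pi K\D,\pi\Psi)$, the map $\chi\mapsto(\chi\circ p_w)$ is a bijection from the morphisms $\chi\in\cP(K\D,\Psi)$ over $\ell$ to the compatible families $f_w\in\cP(G\Phi_w,\Psi)$ over $\ell\circ\pi p_w$.
If $\cQ$ is terminal we call the cone \textbf{universal}.
We say $\pi$ \textbf{has extremal lifts} of a cone $H$ in $\cQ$ if every lift of the reduct of $H$ extends to a $\pi$-extremal cone over $H$.
\end{defi}

This unwinds~\cite[Definitions 4.14, 4.15 and 4.20]{Shu23}, with $W$ the module generated by the abstract projections.
For the usual connectives $W$ is free on finitely many projections, so a compatible family is simply a tuple.
For instance, $\otimes$ has one generating projection, $\with$ has two, and $\top$ has none.

\begin{lem}\label{lem:paste}
Let $\pi:\cP\to\cQ$ and $\tau:\cQ\to\cQ'$ be functors and $C$ a cone in $\cP$.
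\begin{enumerate}
\item If $\pi C$ is $\tau$-extremal, then $C$ is $\pi$-extremal if and only if it is $\tau\pi$-extremal.
\item If $\pi$ is fully faithful, then $C$ is $\pi$-extremal.
\end{enumerate}
In particular, a fully faithful functor over a base reflects extremal cones.
\end{lem}
\begin{proof}
Extremality says that for each $\Psi$, the square formed by the maps $\chi\mapsto(\chi\circ p_w)$ in $\cP$ and in $\cQ$ is a pullback.
So (1) is the pasting lemma for pullbacks.
In (2), the two sides of the square induced by $\pi$ are bijections.
\end{proof}

\section{Sheaves relative to a functor}

In this section and the next, fix a functor $\pi:\cP\to\cQ$ and a set $\cJ$ of $\pi$-extremal cones in $\cP$.
Each list $\psi$ of signed objects of $\cQ$ determines a $\cP$-module $B_\psi$ with $B_\psi(\Phi)=\cQ(\pi\Phi,\psi)$.

\begin{defi}
A \textbf{module of type $\psi$} is a $\cP$-module $M$ with a map $M\to B_\psi$, written $x\mapsto|x|$.
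We say that $x$ lies over $|x|$.
It is a \textbf{sheaf} if for every cone $(G,K,p)$ in $\cJ$, every list $\Psi$, and every $\ell\in B_\psi(K\D,\Psi)$, the map $x\mapsto(x\circ p_w)$ is a bijection from the elements of $M(K\D,\Psi)$ over $\ell$ to the compatible families $x_w\in M(G\Phi_w,\Psi)$ over $\ell\circ\pi p_w$.
\end{defi}

Since the cones in $\cJ$ are extremal, $\cP$ is a sheaf whose type is the empty list.
If $M$ is a sheaf of type $\psi$, then $M[\Phi]$ is a sheaf of type $(\pi\Phi,\psi)$.

\begin{lem}\label{lem:sheaf}
The sheaves of type $\psi$ are reflective among the modules of type $\psi$, and hence closed under limits.
Pullback along a module map $B_{\psi'}\to B_\psi$ preserves sheaves.
\end{lem}
\begin{proof}
Given a cone in $\cJ$ and $\Psi,\ell$ as above, let $Y$ be the free module on an element $x$ in context $(K\D,\Psi)$.
Let $Y'$ be the module presented by a compatible family of generators $x_w$ in contexts $(G\Phi_w,\Psi)$.
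There are maps $Y'\to Y\to B_\psi$ given by $x_w\mapsto x\circ p_w$ and $x\mapsto\ell$, and the sheaf condition is orthogonality to $Y'\to Y$ over $B_\psi$.
A small-orthogonality class in a locally presentable category is reflective~\cite[Theorem 1.39]{AR94}.
For the last claim, the elements over $\ell$ in the pullback of $M$ are the elements of $M$ over the image of $\ell$, and likewise for families.
\end{proof}

\begin{defi}
Let $M_i$ have type $q_i\D$ for $1\le i\le n$, and let $N$ have type $\psi$.
A \textbf{multimap} $f:\vec M\to N$ is a family of functions
\[M_1(\Phi_1)\times\dots\times M_n(\Phi_n)\to N(\Phi_1,\dots,\Phi_n)\]
that commutes with the module operations in each variable.
It is \textbf{over} $g\in\cQ(\vec q,\psi)$ if $|f(\vec x)|=g\circ|\vec x|$, where $|\vec x|=(|x_1|,\dots,|x_n|)$.

The module $\Hom(\vec M;N)$ of type $(\vec q,\psi)$ has as elements in context $\Phi$ the pairs $(g,f)$, where $g\in\cQ(\pi\Phi,\vec q,\psi)$ and $f:\vec M\to N[\Phi]$ is a multimap over $g$.
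The operations are pointwise, and $|(g,f)|=g$.
We write $M^\perp=\Hom(M;\cP)$.
\end{defi}

\begin{lem}\label{lem:hom}\leavevmode
\begin{enumerate}
\item The functor $\Hom(\vec M;-)$ preserves limits and sheaves.
\item $\Hom(\,;N)\cong N$ and $\Hom(\vec L;\Hom(\vec M;N))\cong\Hom(\vec L,\vec M;N)$.
\item Evaluation at identities gives $\Hom(\cP[K_1\D],\dots,\cP[K_n\D];N)\cong N[K_1,\dots,K_n]$.
\end{enumerate}
\end{lem}
\begin{proof}
For a tuple of elements $x_i\in M_i(\Phi_i)$, let $N_{\vec x}$ be the pullback of $N[\Phi_1,\dots,\Phi_n]$ along the module map $g\mapsto g\circ|\vec x|$ with domain $B_{\vec q,\psi}$.
A module operation taking $\vec x$ to $\vec x'$ induces a map $N_{\vec x}\to N_{\vec x'}$, and $\Hom(\vec M;N)$ is the limit of this diagram over $B_{\vec q,\psi}$.
Thus (1) follows from Lemma~\ref{lem:sheaf}.
Statement (2) is currying.
In (3), the inverse sends $x$ to the pair consisting of $|x|$ and $\vec f\mapsto x\circ\vec f$.
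The latter is a multimap by (P2) and (P3), and every multimap has this form since $f_i=1\circ f_i$.
\end{proof}

\section{The envelope of a functor}\label{sec:env}

We now construct a locally small \lnl{} polycategory $\cE$, the \textbf{envelope} of $(\pi,\cJ)$, with a functor $\rho:\cE\to\cQ$.

\begin{defi}
An \textbf{object} $R$ of $\cE$ over $r\in\cQ$ consists of sheaves $R^+$ and $R^-$, of types $r^+$ and $r^-$, and a multimap $\langle-,-\rangle:(R^+,R^-)\to\cP$ over $1_r$.
It is linear or nonlinear according as $r$ is.
In the nonlinear case we require the induced map $R^-\to(R^+)^\perp$ to be invertible.
\end{defi}

Each signed object $K$ of $\cE$ thus names a sheaf, equipped with a map $K\to(K\D)^\perp$.
We call $K$ \textbf{tight} if this map is invertible.
Passive objects $K$ have two special properties.
They are tight by definition, and every element of $K\D$ has an entirely passive context by admissibility in $\cQ$.

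\begin{defi}
For a list $\Xi=(K_1,\dots,K_n)$ of signed objects of $\cE$, write $\Xi\D=(K_1\D,\dots,K_n\D)$.
Let $\sem\Xi$ be the wide pullback of the $n$ maps
\[\Hom\big((K_j\D)_{j\ne i};K_i\big)\longrightarrow\Hom(\Xi\D;\cP)\]
induced by the pairings; for $n=0$ this is $\cP$.
We put $\cE(\Xi)=\sem\Xi()$, the set of elements in the empty context, and $\rho f=|f|$.
\end{defi}

By Lemmas~\ref{lem:sheaf} and~\ref{lem:hom}, $\sem\Xi$ is a sheaf of type $\rho\Xi$, and $\sem K\cong K$.
Concretely, an element $f$ of $\sem\Xi$ consists of $|f|$ together with multimaps over $|f|$, which we regard as a single operation on \textbf{argument lists}.
Such a list has an element $x_i$ of $K_i\D$ in each position, except that at most one position may hold a hole $\hole$.
The value $f(\vec x)$ lies in $\cP$ if there is no hole, and in $K_i$ if the hole is at $i$, and
\[\big\langle f(x_1,\dots,\hole,\dots,x_n),x_i\big\rangle=f(x_1,\dots,x_n).\]
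The values with a hole at a tight entry are uniquely supplied by $|f|$ and the values without holes.

The identity of $R$ lies over $1_r$ and is given by $1(x,y)=\langle x,y\rangle$, $1(x,\hole)=x$ and $1(\hole,y)=y$.
For elements $f$ of $\sem{\Xi,K}$ and $g$ of $\sem{K\D,\Psi}$, in any contexts, we define an element $g\circ f$ of $\sem{\Xi,\Psi}$ over $|g|\circ|f|$ by
\begin{equation}\label{eq:comp}
(g\circ f)(\vec x,\vec y)=
\begin{cases}
g\big(f(\vec x,\hole),\vec y\big)&\text{if $\vec x$ has no hole,}\\
f\big(\vec x,g(\hole,\vec y)\big)&\text{if $\vec y$ has no hole.}
\end{cases}
\end{equation}
When both clauses apply, both give $\langle f(\vec x,\hole),g(\hole,\vec y)\rangle$.

For a structural map $\sigma$, we define $\sigma f$ over $\sigma|f|$ by
\begin{equation}\label{eq:struc}
(\sigma f)(x_1,\dots,x_m)=\bar\sigma\,f(x_{\sigma1},\dots,x_{\sigma n})
\end{equation}
when there is no hole or the hole is at an active entry.
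Tightness supplies the other values.
Here $\bar\sigma$ is the structural map that treats the context of $x_i$ as $\sigma$ treats the $i$th entry.
It exists because an argument that is repeated or omitted has a passive context.
The right side of~\eqref{eq:struc} commutes with structural actions on $x_i$ by (P1), and with compositions on $x_i$ by (P3), in the module where it takes values.
It lies over $(\sigma|f|)\circ|\vec x|$ by (P3) in $\cQ$, and it respects the pairings because they are multimaps.

\begin{prop}
These operations make $\cE$ an \lnl{} polycategory and $\rho$ a functor.
\end{prop}
\begin{proof}
By construction $\rho$ preserves the operations, so it suffices to compare values, and we may ignore holes at passive entries.
Symmetry of composition and (P1) are immediate from~\eqref{eq:comp} and~\eqref{eq:struc}.

For (P2), let $\vec x,\vec y,\vec z$ be the remaining arguments of $f,g,h$.
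If neither $\vec x$ nor $\vec z$ has a hole, both sides give $g(f(\vec x,\hole),\vec y,h(\hole,\vec z))$.
If $\vec z$ has a hole, both give $h(g(f(\vec x,\hole),\vec y,\hole),\vec z)$.
The case of a hole in $\vec x$ is symmetric.

For (P3), let $f\in\cE(\Xi,K)$, and let $\vec x$ be its arguments in $\Xi$.
Let $\vec y$ be the remaining arguments of $\sigma g$, and $\vec y_\sigma$ their reindexing.
If $\vec x$ has no hole, both sides give
\[\bar\sigma\,g\big(f(\vec x,\hole),\dots,f(\vec x,\hole),\vec y_\sigma\big).\]
If $\vec x$ has a hole at an active entry, then $K$ is not positive nonlinear, by admissibility.
So $K\D$ is active and has exactly one preimage.
The two sides are then $f(\vec x,\bar\sigma g(\hole,\vec y_\sigma))$ and $\bar\sigma f(\vec x,g(\hole,\vec y_\sigma))$, which agree since $f$ is a multimap.
\end{proof}

The same formulas define operations on multimaps $u:\Xi\D\to L$ into any module $L$.
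For a morphism $t$ of $\cE$ and a structural map $\sigma$, put
\begin{equation}\label{eq:multi}
(u\circ t)(\vec x',\vec x)=u\big(t(\vec x',\hole),\vec x\big),\qquad
(\sigma u)(\vec x)=\bar\sigma\,u(\vec x_\sigma).
\end{equation}
Hence we can speak of compatible families of such multimaps.

\begin{lem}\label{lem:split}
To give $f\in\cE(\Xi,\Psi)$ over $g$ is equivalent to giving multimaps over $g$
\[\alpha:\Psi\D\to\sem\Xi,\quad \vec y\mapsto f(-,\vec y),\qquad
\beta:\Xi\D\to\sem\Psi,\quad \vec x\mapsto f(\vec x,-),\]
that \textbf{match}, in the sense that $\alpha(\vec y)(\vec x)=\beta(\vec x)(\vec y)$ when there are no holes.
If every entry of $\Psi$ is tight, each $\alpha$ matches a unique $\beta$.
A composition or structural action on $f$ within $\Xi$ acts on the values of $\alpha$, and acts on $\beta$ by~\eqref{eq:multi}.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:hom}, $\sem{\Xi,\Psi}$ is the pullback of $\Hom(\Psi\D;\sem\Xi)$ and $\Hom(\Xi\D;\sem\Psi)$ over $\Hom(\Xi\D,\Psi\D;\cP)$.
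If $\Psi$ is tight, then $\sem\Psi\to\Hom(\Psi\D;\cP)$ is invertible.
The last claim is read off from~\eqref{eq:comp} and~\eqref{eq:struc}.
\end{proof}

\begin{prop}\label{prop:yoneda}
There is a fully faithful functor $y:\cP\to\cE$ with $\rho y=\pi$ that sends the cones in $\cJ$ to $\rho$-extremal cones.
\end{prop}
\begin{proof}
Let $yR$ consist of the sheaves $\cP[R^+]$ and $\cP[R^-]$, paired by composition.
By Lemma~\ref{lem:hom}(3) both are tight, so in particular $yR$ is an object of $\cE$.
Let $yf$ lie over $\pi f$ and act by composing $f$ with all the arguments supplied.
This is a functor by (P1)--(P3) in $\cP$.

By Lemmas~\ref{lem:split} and~\ref{lem:hom}(3), evaluation at identities is a bijection
\begin{equation}\label{eq:yoneda}
\cE(\Xi,y\Phi)\cong\sem\Xi(\Phi),\qquad g\mapsto g(-,1,\dots,1),
\end{equation}
over $\cQ(\rho\Xi,\pi\Phi)$.
For empty $\Xi$ it sends $yf$ to $f$, so $y$ is fully faithful.
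It commutes with structural actions within $\Phi$ by~\eqref{eq:struc}, and with composition because
\[(g\circ yf)(-,1,\dots,1)=g(-,1,\dots,f,\dots,1)=g(-,1,\dots,1)\circ f.\]
Therefore the extremality condition at $\Xi$ for the image of a cone in $\cJ$ is an instance of the sheaf condition for $\sem\Xi$.
\end{proof}

\begin{prop}\label{prop:lifts}
The functor $\rho$ has extremal lifts of every cone in $\cQ$.
\end{prop}
\begin{proof}
Let the cone have vertex $k$ and projections $h_w$.
Let $G$ lift its reduct to $\cE$, and write $\Xi_w=G\Phi_w$.
We first construct two sheaves.

Let $N$, of type $k\D$, have as elements in context $\Phi$ the pairs $n=(b,(n_w))$, where $b\in\cQ(\pi\Phi,k\D)$ and $n_w\in\sem{\Xi_w}(\Phi)$ is a compatible family over $b\circ h_w$.
It is a limit of the pullbacks of the sheaves $\sem{\Xi_w}$ along $b\mapsto b\circ h_w$, hence a sheaf.
By definition:
\begin{enumerate}
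\item[(a)] Multimaps $\alpha:\Psi\D\to N$ over $\ell$ correspond bijectively to families of multimaps $\alpha_w:\Psi\D\to\sem{\Xi_w}$ over $\ell\circ h_w$ whose values are compatible.
\end{enumerate}

Next, take the module generated by symbols $u_w(\vec x)$, subject to the equations making the $u_w$ a compatible family of multimaps with domains $\Xi_w\D$.
The multimaps $\vec x\mapsto h_w\circ|\vec x|$ into $B_k$ are compatible, so they give this module the type $k$.
Let $M$ be its reflection into sheaves.
Then:
\begin{enumerate}
\item[(b)] For a sheaf $L$ of type $\psi$ and $\ell\in\cQ(k\D,\psi)$, maps $\beta:M\to L$ over $\ell$ correspond bijectively, by $\beta_w=\beta u_w$, to compatible families $\beta_w:\Xi_w\D\to L$ over $\ell\circ h_w$.
\end{enumerate}
This is the universal property of $M$ applied to the pullback of $L$ along $\ell\circ-:B_k\to B_\psi$.

For $n=(b,(n_w))$ in $N(\Phi)$, the values of the $n_w$ without holes form a compatible family $\Xi_w\D\to\cP[\Phi]$ over $b\circ h_w$.
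By (b) they determine an element $\theta n\in M^\perp(\Phi)$ over $b$, and uniqueness in (b) makes $\theta:N\to M^\perp$ a module map.
Equivalently, we have a pairing with
\begin{equation}\label{eq:pair}
\langle u_w(\vec x),n\rangle=n_w(\vec x).
\end{equation}

Suppose that $k$ is active, and put $K=M$ and $K\D=N$.
If $k$ is nonlinear, then each $\Xi_w$ is passive and hence tight, so (b) shows that $\theta$ is invertible.
Thus $K$ is a signed object of $\cE$ over $k$ in either case.
By~\eqref{eq:pair}, the multimaps $n\mapsto n_w$ and $u_w$ match, so Lemma~\ref{lem:split} yields a compatible family $p_w\in\cE(\Xi_w,K)$ over $h_w$.

A morphism $\chi\in\cE(K\D,\Psi)$ over $\ell$ is a matching pair $\alpha:\Psi\D\to N$ and $\beta:M\to\sem\Psi$ over $\ell$.
By~\eqref{eq:comp}, the composite $\chi\circ p_w$ is the pair $(\alpha_w,\beta_w)$.
In view of (a), (b) and Lemma~\ref{lem:split}, it remains to show that $\alpha$ and $\beta$ match whenever all the pairs $(\alpha_w,\beta_w)$ do.
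The required equation is $\langle m,\alpha(\vec y)\rangle=\beta(m)(\vec y)$.
It compares two maps over $\ell$ from $M$ to the sheaf $\Hom(\Psi\D;\cP)$, so by (b) it can be tested at $m=u_w(\vec x)$.
There it becomes $\alpha_w(\vec y)(\vec x)=\beta_w(\vec x)(\vec y)$, by~\eqref{eq:pair}.

Finally, suppose that $k$ is passive, and put $K\D=N$ and $K=N^\perp$.
Since $K$ is tight, the maps $n\mapsto n_w$ alone determine a compatible family $p_w\in\cE(\Xi_w,K)$ over $h_w$.
If there is any $\ell\in\cQ(k\D,\rho\Psi)$, then $\Psi$ is passive and hence tight.
So a morphism $\chi$ over $\ell$ is just a multimap $\alpha$, morphisms in $\cE(\Xi_w,\Psi)$ are just multimaps $\alpha_w$, and extremality is (a).
\end{proof}

\begin{thm}\label{thm:env}
Let $\pi:\cP\to\cQ$ be a functor of small \lnl{} polycategories and $\cJ$ a set of $\pi$-extremal cones.
Then $\pi=\rho y$, where $y:\cP\to\cE$ is fully faithful and sends $\cJ$ to $\rho$-extremal cones, and $\rho$ has extremal lifts of all cones.
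If lifts are required only for a given set of cones in $\cQ$, then $\cE$ can be taken small.
\end{thm}
\begin{proof}
Only the last sentence remains.
Choose an infinite regular cardinal $\kappa$ larger than the number of objects in the domain of each reduct concerned.
Starting from the image of $y$, repeatedly adjoin the vertex of one extremal lift for each lifted reduct, taking unions at limit stages.
After $\kappa$ steps we have a small full sub-polycategory containing the required lifts.
These and the images of $\cJ$ remain extremal there by Lemma~\ref{lem:paste}.
\end{proof}

\begin{exa}
Take $\cQ$ terminal.
By~\cite[Theorems 4.12 and 4.27]{Shu23}, the envelope is then a bicomplete $\ast$-autonomous closed \lnl{} adjunction.
So every \lnl{} polycategory embeds fully faithfully in a model of full classical linear logic, preserving any given set of universal cones.
\end{exa}

\section{The completion of a realized sketch}

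We recall the definitions of~\cite[\S5]{Shu23}, taking everything to be small.
A \textbf{doctrine} $\dD$ is an \lnl{} polycategory $|\dD|$ with a set of cones, the \textbf{$\dD$-cones}.
A \textbf{$\dD$-sketch} is a functor $\cS\to|\dD|$ with a set of \textbf{marked} (or proto-extremal) lifts of $\dD$-cones, and a \textbf{sketch map} is a functor over $|\dD|$ preserving marked cones.
A sketch is \textbf{realized} if its marked cones are extremal.

A \textbf{$\dD$-category} is a functor to $|\dD|$ with extremal lifts of all $\dD$-cones.
We regard it as a sketch by marking all such lifts.
Two extremal lifts of a cone with the same reduct differ by an isomorphism of vertices over an identity, and extremality is invariant under such isomorphisms~\cite[Propositions 4.28 and 4.29]{Shu23}.

By~\cite[Theorem 7.4]{Shu23}, every sketch has a \textbf{completion} $\eta:\cS\to\Shat$.
This is a sketch map to a $\dD$-category such that, for every $\dD$-category $\cT$, restriction along $\eta$ is a surjective equivalence between the groupoids of sketch maps into $\cT$.
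We use two consequences.
\begin{enumerate}
\item[(C1)] Every sketch map from $\cS$ to a $\dD$-category extends along $\eta$.
\item[(C2)] A sketch map $J:\Shat\to\Shat$ with $J\eta=\eta$ is the identity on each $\Shat(\eta\Phi)$.
\end{enumerate}
For (C2), the identity of $\eta$ lifts to an isomorphism $J\cong1$ whose components on the image of $\eta$ are identities, and naturality gives the claim.

The next lemma ends with the retraction argument familiar from gluing proofs~\cite{Laf88,Shu21}.

\begin{lem}\label{lem:retract}
Suppose that $\eta=ji$ for sketch maps $i:\cS\to\cR$ and $j:\cR\to\Shat$, where $\cR$ is realized.
Then for each list $\Phi$ in $\cS$ there is a function $s:\Shat(\eta\Phi)\to\cR(i\Phi)$ with $s\eta=i$ and $js=1$.
In particular, if $i$ is bijective on $\cS(\Phi)$, so is $\eta$.
\end{lem}
\begin{proof}
Let $\tau:\Shat\to|\dD|$ be the projection.
A marked cone $C$ of $\cR$ is $\tau j$-extremal, and $jC$ is $\tau$-extremal.
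By Lemma~\ref{lem:paste}, $C$ is $j$-extremal.
We may therefore apply Theorem~\ref{thm:env} to $j$, with $\cJ$ the marked cones of $\cR$, obtaining
\[\cR\xrightarrow{\ y\ }\cE\xrightarrow{\ \rho\ }\Shat\xrightarrow{\ \tau\ }|\dD|.\]
Here $\cE$ is small and $\rho$ has extremal lifts of all marked cones of $\Shat$.

Given a $\dD$-cone and a lift $G$ of its reduct to $\cE$, first extend $\rho G$ to a $\tau$-extremal lift, and then extend $G$ to a $\rho$-extremal cone over that.
The result is $\tau\rho$-extremal by Lemma~\ref{lem:paste}, so $\cE$ is a $\dD$-category.
Every $\tau\rho$-extremal lift is isomorphic to one so constructed, so $\rho$ is a sketch map.
By Lemma~\ref{lem:paste} again, $y$ is a sketch map.

By (C1) there is a sketch map $H:\Shat\to\cE$ with $H\eta=yi$.
Then $\rho H\eta=\eta$, so $\rho H$ is the identity on $\Shat(\eta\Phi)$ by (C2).
As $y$ is fully faithful, we can define $s$ on this set by $ys=H$.
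Then $s\eta=i$ and $js=\rho ys=1$.
Thus $\eta$ is a retract of $i$ on this hom-set, which gives the last claim.
\end{proof}

\begin{thm}\label{thm:sketch}
For any doctrine $\dD$ and $\dD$-sketch $\cS$, the completion $\eta:\cS\to\Shat$ is fully faithful if and only if $\cS$ is realized.
\end{thm}
\begin{proof}
If $\cS$ is realized, apply Lemma~\ref{lem:retract} with $\cR=\cS$.
Conversely, $\eta$ sends marked cones to extremal ones, and if it is fully faithful it reflects extremality.
\end{proof}

We can also identify the hom-sets between generators for an arbitrary sketch.
The realized sketches are a small-orthogonality class in the locally presentable category of sketches~\cite[Remark 7.2]{Shu23}, so $\cS$ has a realized reflection $r:\cS\to\cS^{\mathrm r}$.

\begin{cor}
The induced map $j:\cS^{\mathrm r}\to\Shat$ gives a bijection $\cS^{\mathrm r}(r\Phi)\cong\Shat(\eta\Phi)$ for every list $\Phi$ in $\cS$.
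\end{cor}
\begin{proof}
It is surjective by Lemma~\ref{lem:retract}.
Let $\eta'$ be the completion of $\cS^{\mathrm r}$, and choose $H$ with $H\eta=\eta'r$ by (C1).
The universal property of $r$ gives $Hj=\eta'$, which is faithful by Theorem~\ref{thm:sketch}.
\end{proof}

\section{Conservativity of doctrine maps}

A \textbf{doctrine map} $\F:\dD_1\to\dD_2$ is a functor $|\F|$ between the bases that takes $\dD_1$-cones to $\dD_2$-cones, up to specified isomorphisms of their shapes.
Composition with $|\F|$, keeping the same marked cones, defines a functor $\F_*$ on sketches, with right adjoint $\F^*$ given by pullback~\cite[Proposition 5.8]{Shu23}.

In the adjunction of~\cite[Theorem 9.1]{Shu23}, the right adjoint $\Fhat^*$ is the restriction of $\F^*$, which takes $\dD_2$-categories to $\dD_1$-categories.
The left adjoint sends $\cP$ to the completion $\Fhat_*\cP$ of $\F_*\cP$.
Thus a $\dD_1$-category $\pi:\cP\to|\dD_1|$ has a canonical functor $\iota_\cP:\cP\to\Fhat_*\cP$, and its unit is
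\[(\pi,\iota_\cP):\cP\longrightarrow|\dD_1|\times_{|\dD_2|}\Fhat_*\cP=\Fhat^*\Fhat_*\cP.\]

\begin{thm}\label{thm:main}
For a doctrine map $\F:\dD_1\to\dD_2$, the following are equivalent.
\begin{enumerate}
\item The functor $\iota_\cP$ is fully faithful for every $\dD_1$-category $\cP$.
\item For every $\dD_1$-category $\cP$, there is a fully faithful sketch map from $\F_*\cP$ to some $\dD_2$-category.
\item Every $\dD_1$-cone is $|\F|$-extremal.
\end{enumerate}
If these hold and $|\F|$ is faithful, every unit $\cP\to\Fhat^*\Fhat_*\cP$ is fully faithful.
\end{thm}
\begin{proof}
Clearly (1) implies (2).
The identity functor makes $|\dD_1|$ a $\dD_1$-category in which every $\dD_1$-cone is marked.
Under (2), the sketch $\F_*|\dD_1|$ is realized by Lemma~\ref{lem:paste}, and this is (3).
Under (3), every marked cone of a $\dD_1$-category $\cP$ is $|\F|\pi$-extremal by Lemma~\ref{lem:paste}.
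So $\F_*\cP$ is realized, and (1) follows from Theorem~\ref{thm:sketch}.

If $|\F|$ is faithful, so is the projection $\Fhat^*\Fhat_*\cP\to\Fhat_*\cP$.
Its composite with the unit is $\iota_\cP$, which gives the last claim.
\end{proof}

The adjunctions for sorted doctrines~\cite[Theorem 9.2]{Shu23} are restrictions of these, so condition (3) suffices for them as well.
By Lemma~\ref{lem:paste} it holds whenever $|\F|$ is fully faithful, and in particular whenever $\F$ only adds cones.
With the identifications of~\cite[\S\S3, 5, 6]{Shu23}, all the following free extensions are therefore fully faithful.
\begin{itemize}
\item From linearly distributive categories with storage to $\ast$-autonomous categories with storage.
\item From closed symmetric monoidal or $\ast$-autonomous categories to the same with a linear exponential comonad.
\item From \lnl{} adjunctions to closed \lnl{} adjunctions.
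\item From CBPV adjunction models to EEC+ models (compare~\cite{EMS14}), and from Freyd-categories to Freyd-categories with function spaces.
\item From symmetric skew monoidal categories to closed ones.
\item From the algebras for any doctrine to those having a further set of limits and colimits.
\end{itemize}

When $|\F|$ is an inclusion, condition (3) for a cone with vertex $k$ says the following.
If $\psi$ is a list in $|\dD_1|$, and the composites of $\ell\in|\dD_2|(k\D,\psi)$ with all projections lie in $|\dD_1|$, then so does $\ell$.

\begin{exa}\label{exa:multi}
Let $\base{lnlmulti}$ be the sub-polycategory of the terminal \lnl{} polycategory $\base{lnlpoly}$ consisting of the morphisms with exactly one positive entry.
Composing with such a morphism does not change the number of positive entries.
So a cone in $\base{lnlmulti}$ with at least one projection is extremal for the inclusion.
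So is a cone with passive vertex, by admissibility.
On the other hand, the cones for the terminal linear object $\top$, the initial linear object $\zero$, and the initial nonlinear object $\varnothing$ are not extremal.
\end{exa}

\section{Intuitionistic and classical linear logic}

The unit can be fully faithful even when $\iota_\cP$ is not, since it only sees the hom-sets allowed by $|\dD_1|$.
We finish by determining when this happens for the inclusion in Example~\ref{exa:multi}.
Let $\Sigma$ be any subset of the connectives
\[\otimes,\ I,\ \multimap,\ \with,\ \oplus,\ \top,\ \zero,\qquad
\times,\ 1,\ \to,\ +,\ \varnothing,\qquad \foc,\ \uoc\]
of~\cite[\S2]{Shu23}, where $I$ is the monoidal unit.
The cones for $\multimap,\with,\top$ have negative linear vertex, those for $\to,\uoc$ have passive vertex, and the others have positive vertex.

Let $\dD_\Sigma$ be the doctrine with base $\base{lnlmulti}$ and these cones.
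Let $\dD'$ be any doctrine with base $\base{lnlpoly}$ whose cones include them, for instance that of full classical linear logic, and let $\F:\dD_\Sigma\to\dD'$ be the inclusion.

We now use two-sided notation.
Thus $\cP(\Theta;X)$ means $\cP(\Theta^-,X^+)$, and $\cP(\Theta\mid\Gamma;\Delta)$ means $\cP(\Theta^-,\Gamma^-,\Delta^+)$, for $\Theta,X$ nonlinear and $\Gamma,\Delta$ linear.
We omit $\Theta$ when it is empty.
A hom-set is \textbf{intuitionistic} if it is of the first kind, or of the second with $|\Delta|=1$.
The unit at $\cP$ is fully faithful exactly when $\iota_\cP$ is bijective on these hom-sets.

\begin{defi}
We say $\Sigma$ \textbf{has a linear zero} if it contains $\zero$, or contains both $\foc$ and $\varnothing$.
In the latter case $\foc\varnothing$ is an initial linear object, which we also denote $\zero$.

A \textbf{classical extension} of a $\dD_\Sigma$-category $\cP$ is an \lnl{} polycategory containing $\cP$, with the same objects and the same intuitionistic hom-sets, in which the marked cones of $\cP$ are universal.
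\end{defi}

In the next two lemmas, $\cP$ is a $\dD_\Sigma$-category and $j:\cP\to\cT$ is any functor sending marked cones to universal cones.

\begin{lem}\label{lem:top}
If $\Sigma$ has no linear zero, then $j$ extends to a classical extension of $\cP$.
\end{lem}
\begin{proof}
Call $\Theta$ \emph{void} if $\varnothing\in\Sigma$ and there is some $v\in\cP(\Theta;\varnothing)$.
In that case weakening by $\varnothing$ has a retraction, given by composing with $v$ and contracting.
So $\cP(\Theta\mid\Gamma;B)$ and $\cT(j\Theta\mid j\Gamma;j\Delta)$ are retracts of singletons, and hence singletons.
Define $\cR$ to agree with $\cP$ on objects and intuitionistic hom-sets, and for $|\Delta|\neq1$ put
\[\cR(\Theta\mid\Gamma;\Delta)=
\begin{cases}
\cT(j\Theta\mid j\Gamma;j\Delta)&\text{if $|\Delta|\ge2$ or $\Theta$ is void,}\\
\text{the empty set}&\text{otherwise.}
\end{cases}\]

A composite or structural action involving a linear morphism with void $\Theta$ again has void $\Theta$.
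An operation whose result is linear with void $\Theta$ has only one possible value.
In every other operation, all the morphisms involved have nonempty codomains.
Then either they all lie in $\cP$, and we operate in $\cP$, or the result has $|\Delta|\ge2$, and we operate in $\cT$.
The evident map $\cR\to\cT$ preserves these operations.
By the same three cases, each axiom holds trivially, in $\cP$, or in $\cT$.

Consider a marked cone with vertex $K$, and an admissible list $(K\D,\Psi)$.
If $\cR(K\D,\Psi)$ is intuitionistic, the required bijection is that of $\cP$.
Otherwise $K$ is active, and all the hom-sets involved have codomains of the same length $n\ne1$.
If $n\ge2$, the bijection is that of $\cT$.

If $n=0$, the cone is not $\top$, and we must show that $(K\D,\Psi)$ has void $\Theta$ exactly when all its composites with the generating projections do.
If $\varnothing\notin\Sigma$, nothing is void and the cone has a projection, so this is true.
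If $\varnothing\in\Sigma$, then $\foc\notin\Sigma$.
So a cone with linear vertex has a projection and leaves $\Theta$ unchanged.
For $\times,1,+,\varnothing$, the claim is their universal property in $\cP$ for morphisms into $\varnothing$.
\end{proof}

\begin{lem}\label{lem:zero}
If $\Sigma$ has a linear zero and contains none of $\multimap,\with,\top$, then $j$ extends to a classical extension of $\cP$.
\end{lem}
\begin{proof}
Let $[\Delta]$ be the sole entry of $\Delta$ if $|\Delta|=1$, and $\zero$ otherwise.
Put
\[\cR(\Theta\mid\Gamma;\Delta)=\cP(\Theta\mid\Gamma;[\Delta]).\]
Identities, structural actions, and nonlinear morphisms and composition with them are those of $\cP$.
Permutations of $\Delta$ act trivially.

A hom-set of $\cP$ with $\zero$ in its domain and one linear output has a unique element, which we always call $o$.
If $f$ has codomain $\zero$ in $\cP$, we call $o\circ f$ a \emph{padding} of $f$.
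It is determined by $f$ and the positions and types of the extra entries.
For $f\in\cR(\Theta\mid\Gamma;\Delta,A)$ and $g\in\cR(\Theta'\mid\Gamma',A;\Delta')$, define their composite to be $g\circ f$ in $\cP$ if $\Delta$ is empty.
Otherwise, call $f$ \emph{wide}, and define the composite to be the padding of $f$ in $\cP(\Theta,\Theta'\mid\Gamma,\Gamma';[\Delta,\Delta'])$.

Operating in $\cP$ on the extra entries of a padding of $f$ gives another padding of $f$.
This and $1_\zero=o$ give the unit laws and the laws involving structural maps or nonlinear morphisms.
There remain three forms of (P2) for linear morphisms.
\begin{itemize}
\item Suppose $f$ feeds $g$, and $g$ feeds $h$.
If $f$ is wide, both composites are the padding of $f$.
If $g$ is wide and $f$ is not, both are the padding of $g\circ f$.
Otherwise both are computed in $\cP$.
\item Suppose $f$ feeds both $g_1$ and $g_2$.
Then $f$ is wide, and both composites are its padding.
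\item Suppose $f_1$ and $f_2$ both feed $g$.
If neither is wide, both composites are computed in $\cP$.
If just one is wide, both are its padding.
If both are wide, the composites are paddings of $f_1$ and of $f_2$, and each equals $o\circ(f_1,f_2)$ by uniqueness of $o$.
\end{itemize}
So $\cR$ is an \lnl{} polycategory.

Let $z_\Delta\in\cT(j[\Delta];j\Delta)$ be the identity if $|\Delta|=1$, and otherwise the unique morphism out of the initial object $j\zero$.
Extend $j$ by $f\mapsto z_\Delta\circ jf$.
This clearly preserves the operations computed in $\cP$.
For a composite in which $f$ is wide, both sides are composites of $jf$ with a morphism having $j\zero$ in its domain, so they agree.

Finally, each cone in $\Sigma$ has passive or positive vertex.
The universal property of the former involves only intuitionistic hom-sets.
For the latter, the vertex is the only output of each projection, so composition with projections is computed in $\cP$.
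The universal property at a codomain $\Delta$ is therefore that of $\cP$ at $[\Delta]$.
\end{proof}

In the remaining cases, classical linear logic has operations on intuitionistic morphisms that cannot be defined intuitionistically.
Let $e$ be a morphism $(Z,A)\to\zero$ in an \lnl{} polycategory in which $\zero$ is a universal initial object.

First, suppose $A$ is a universal terminal object.
There are unique morphisms $u:()\to(A,\zero)$ and $v:(A,\zero)\to()$.
Composing $u$ along the input $A$ of $e$, and $v$ along its output, gives a morphism $e^\flat:(Z,A)\to\zero$.

Second, suppose instead that $Z$ is a universal product $\zero\with\zero$ with projections $p_0,p_1$.
There are unique morphisms $z:\zero\to()$ and $d:\zero\to(\zero,\zero)$, and a unique $m:Z\to(Z,\zero)$ with $p_i\circ m=d\circ p_i$.
Composing $m$ along the input $Z$ of $e$, and $z$ along its output, gives a morphism $e^\sharp:(Z,A)\to\zero$.

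Both operations are preserved by functors that preserve the universal cones involved.

\begin{exa}\label{exa:counter}
Let $\cV$ be the multicategory of finite sets with a degree function to $\{0,1\}$.
Its morphisms are the functions $f$ for which the degree of $f(x_1,\dots,x_n)$ is the join of the degrees of the $x_i$.
It has a terminal object $\Omega=\{0,1\}$ and binary coproducts.
We write the elements of $\Omega\oplus\Omega$ as pairs $(a,i)$, with $a$ the degree and $i\in\{0,1\}$ the summand.
Apply Lemma~\ref{lem:top} for $\{\top,\oplus\}$ with $\cT$ terminal.
We obtain a polycategory $\cO\supseteq\cV$, whose hom-sets are empty for no outputs and singletons for two or more.

The axioms for linear objects are symmetric in the signs.
So there is a polycategory $\cC$ with linear objects $A,\zero,Z$, whose hom-sets and composition are those of $\cO$ under the substitution
\[A^\pm\mapsto\Omega^\pm,\qquad \zero^\pm\mapsto\Omega^\mp,\qquad Z^\pm\mapsto(\Omega\oplus\Omega)^\mp.\]
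Adjoin a nonlinear object $\varnothing$, with a unique morphism for each admissible list containing $\varnothing^-$ and no other new morphisms.
Any composite involving a new morphism again contains $\varnothing^-$, so this is an \lnl{} polycategory.
It has six universal cones, which exhibit
\[A=\top,\quad \zero\text{ as initial},\quad Z=\zero\with\zero,\quad
A=\zero\multimap\zero,\quad \varnothing\text{ as initial},\quad \zero=\foc\varnothing.\]
The third comes from the coproduct in $\cO$, and the others involve only singleton hom-sets.

The only intuitionistic hom-sets of $\cC$ with more than one element are
\[\cC(Z,A^n;\zero)=\cV(\Omega^n,\Omega;\Omega\oplus\Omega),\qquad
\cC(Z,A^n;Z)=\cV(\Omega^n,\Omega\oplus\Omega;\Omega\oplus\Omega),\]
where exponents denote repeated entries.
Call a function $f(\vec a,x)$ in one of these sets \emph{good} if it is independent of $\vec a$ whenever $x$ has degree $1$.
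Call all other intuitionistic morphisms good.
Note that the morphisms with domain $(\zero,A^n)$ and codomain $\zero$ or $Z$ satisfy the same independence condition, since their values are degrees.

Good morphisms include the identities and are closed under structural actions.
They are also closed under composition.
Indeed, a composite of intuitionistic morphisms that lands in a displayed set is of one of two kinds.
Along $A$, it substitutes a join of variables for one of the $a_i$.
Along $\zero$ or $Z$, it has the form $f(\vec a,f'(\vec a',x))$, and if $x$ has degree $1$ then $f'(\vec a',x)$ has degree $1$ and is independent of $\vec a'$.

Thus the good morphisms form an \lnl{} polycategory $\cS\subseteq\cC$ over $\base{lnlmulti}$.
All six cones are extremal in $\cS$, since the intuitionistic singleton hom-sets are retained, and a morphism into $Z$ is good exactly when its two projections are.

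Now let $e\in\cC(Z,A;\zero)$ be given by $e(a,b)=(a\vee b,\phi(a,b))$.
In $\cV$, the morphisms $u$ and $v$ are the identity of $\Omega$, the morphism $z$ is the constant $0$, and $m((a,i),b)=(a\vee b,i)$.
Hence
\[e^\flat(a,b)=(a\vee b,\phi(b,a)),\qquad e^\sharp(a,b)=(a\vee b,\phi(a,0)).\]
The choices $\phi(a,b)=b$ and $\phi(a,b)=a\vee b$ give good morphisms $e_1$ and $e_2$.
But $e_1^\flat$ and $e_2^\sharp$ both equal $(a,b)\mapsto(a\vee b,a)$, which is not good.
\end{exa}

\begin{thm}\label{thm:classical}
The unit $\cP\to\Fhat^*\Fhat_*\cP$ is fully faithful for every $\dD_\Sigma$-category $\cP$ if and only if $\Sigma$ has no linear zero or contains none of $\multimap,\with,\top$.
In all other cases, some unit fails to be full.
\end{thm}
\begin{proof}
Under either hypothesis, Lemma~\ref{lem:top} or~\ref{lem:zero} factors $\iota_\cP$ through a classical extension $\cR$ of $\cP$.
Marking in $\cR$ the same cones as in $\F_*\cP$ makes it a realized $\dD'$-sketch.
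By Lemma~\ref{lem:retract}, $\iota_\cP$ is bijective on intuitionistic hom-sets.

Now suppose that $\Sigma$ has a linear zero and contains one of $\multimap,\with,\top$.
In $\cS$ and $\cC$ from Example~\ref{exa:counter}, mark those of the six cones that belong to $\Sigma$.
Then $\cS$ is a realized $\dD_\Sigma$-sketch and $\cC$ is a realized $\dD'$-sketch.
By Theorem~\ref{thm:sketch}, their completions $\cS\to\cP$ and $\cC\to\widehat\cC$ are fully faithful.
By (C1), the sketch map $\cS\to\F^*\widehat\cC$ extends to $\cP$.
Transposing and applying (C1) again gives a sketch map $H:\Fhat_*\cP\to\widehat\cC$, which restricts on $\cS$ to the inclusion into $\cC$.

In $\Fhat_*\cP$ the image of $\zero$ is a universal initial object, since $\Sigma$ has a linear zero.
If $\Sigma$ contains $\top$ or $\multimap$, the image of $A$ is a universal terminal object; in the second case this is because $\zero\multimap\zero$ is terminal.
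We then let $e'=e_1^\flat$, computed in $\Fhat_*\cP$.
Otherwise $\with\in\Sigma$, and we let $e'=e_2^\sharp$.
In both cases $He'$ is the image of the morphism of $\cC$ that we showed is not good.

If the unit at $\cP$ were full, $e'$ would come from a morphism of $\cP$, and hence from one of $\cS$.
Then $He'$ would also be the image of a good morphism, contradicting faithfulness of $\cC\to\widehat\cC$.
\end{proof}

\begin{rem}
If $\Sigma$ contains only linear connectives, the same proof applies with all nonlinear objects deleted.
So the classification also holds for the passage from symmetric multicategories to symmetric polycategories, which is the setting of~\cite{Shu21}.
\end{rem}

In particular, we have the following.
\begin{itemize}
\item A closed symmetric monoidal category with a terminal object, or with finite products, embeds fully faithfully in the $\ast$-autonomous category with the same limits that it freely generates.
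This is the case left open in~\cite{Shu21}.
\item The same holds if the category also has binary coproducts or a linear exponential comonad, and these are to be preserved.
For the comonad one uses the Kleisli sorted doctrines of~\cite[\S6]{Shu23}.
\item The corresponding statement is false for symmetric monoidal categories with an initial object preserved by $\otimes$, once either a terminal object or binary products must also be preserved.
\end{itemize}

\end{document}
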